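# Design of Block Transceivers with Decision Feedback Detection for Uncertain Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—When the channel is known, a unitary rotation of the data reduces the arithmetic mean squared error (MSE) of a decision feedback detector to the geometric MSE. This paper studies how much of that result survives when one rotation, acting on $N$ blocks of $n$ symbols, must serve many channels. For $K$ given channels, we attain the geometric MSE exactly on all but $\ell$ blocks' worth of streams. For fixed $n$, the overhead $\ell$ is polynomial in $K$, whereas the previous bound was $n^{K-1}-1$. For $n=2$ it is at most $K+2$, and linear growth is necessary. For an unknown channel, we construct a single full-rate rotation whose excess MSE is at most $C_n(a-g)^2/(aN)$ on every channel. Here $a$ is the MSE of the linear detector and $g$ is the geometric MSE. This is optimal for every eigenvalue profile, up to a factor that depends only on $n$.

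## I. Introduction

In a block transmission system with a decision feedback detector (BDFD), the arithmetic MSE is bounded below by the geometric MSE. Xu, Davidson, Zhang and Wong [1] showed that the bound is attained for both the zero-forcing (ZF) and the minimum MSE (MMSE) detector. Their precoder consists of a factor that sets the transmit covariance and a unitary rotation that equalizes the streams. The rotation comes from the equal-diagonal QR, or geometric mean, decomposition [2], [3]. A parallel design appears in [4], and other objectives are treated in [5]. In all of these designs the rotation is matched to one known channel.

For several channels, the strongest result known to us is due to Khina, Livni, Hitron and Erez [6, Theorem 1], [7]. They showed that a perfect common rotation need not exist, even over several blocks. They also showed that, for $K$ channels with $n$ inputs, a rotation over $N$ blocks can equalize $n(N-\ell)$ streams, with $\ell=n^{K-1}-1$. On numerical evidence, it was suggested in [6] that this overhead can be reduced. For unknown channels, diagonal layering [8], layered codes [9] and integer forcing [10] give guarantees on rate rather than on the MSE of the individual streams.

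The goal of this paper is to attain the bound of [1] with a rotation that is not matched to one channel. There are two results.

1. **Several channels (Proposition 1).** The overhead can be reduced to $\ell\le K+2$ for $n=2$, and to $\ell=O_n(K^{\lceil\log_2n\rceil})$ in general. For every $n$, it must grow at least linearly in $K$.
2. **All channels (Proposition 2).** One rotation, depending only on $n$ and $N\ge n$, has excess MSE at most $C_n(a-g)^2/(aN)$. No stream is discarded and no bound on the condition number is assumed. Every rotation has excess at least $(a-g)^2/(2naN)$ on some channel with the same eigenvalues.

Like [1], we assume that past decisions are correct.

Several ingredients come from earlier work. Staggering streams before mixing them is the idea behind [6]–[8]. The polynomials in Appendix A are a weighted form of the Veronese sections whose interlacing is studied in [11], and in the simplest case they give Newman's interpolants of the square root [12]. The evaluation at an imaginary point in Section III-A is modelled on the twist argument of [13]. Appendix C uses the all-pass substitution familiar from Laguerre filters.

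*Notation:* The vectors $\varepsilon_j$ and $e_t$ are the standard bases of $\mathbb C^n$ and $\ell^2(\mathbb Z)$, and $n\ge2$. For a positive definite $n\times n$ matrix $E$, we write
$$a=\operatorname{tr}(E)/n,\qquad g=(\det E)^{1/n},\qquad \kappa=\lambda_{\max}/\lambda_{\min},\qquad \mathbf E=I\otimes E .$$
Positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $n$. DFT matrices are normalized to be unitary.

## II. Block-by-block Transmission

### A. Stream errors

Consider a channel $H$ with noise covariance $R$, and a precoder $F_0$ with $n$ columns. Put $G_0=F_0^HH^HR^{-1}HF_0$. The error covariance of the linear detector is $E=G_0^{-1}$ in the ZF case, where $G_0$ is assumed invertible, and $E=(I+G_0)^{-1}$ in the MMSE case. We treat both cases together and refer to $E$ as the channel.

Over $N$ blocks we use the precoder $(I_N\otimes F_0)V$, where $V$ is unitary with columns $v_1,\dots,v_{nN}$ listed in order of detection. The transmit covariance does not depend on $V$. The error covariance of the BDFD is $UV^H\mathbf EVU^H$, where the feedback matrix $U$ is unit triangular [1]. With the best feedback, the MSE of stream $k$ is therefore
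$$d_k(E)=\min\{u^H\mathbf Eu:\ u\in v_k+\operatorname{span}(v_1,\dots,v_{k-1})\}. \tag{1}$$
This is the $k$th Cholesky pivot of $V^H\mathbf EV$. We also use (1), with closed spans, for infinite ordered bases. The following properties are standard.

- **(P1)** Pivots are increasing and homogeneous in $\mathbf E$, and $\lambda_{\min}\le d_k\le v_k^H\mathbf Ev_k\le\lambda_{\max}$.
- **(P2)** In finite dimensions, $d_1\cdots d_k$ is the $k$th leading minor, and the logarithms of the pivots are majorized by those of the eigenvalues.
- **(P3)** We have $1/d_k=\min u'^H\mathbf E^{-1}u'$, taken over all $u'$ that are orthogonal to the predecessors of $v_k$ and satisfy $v_k^Hu'=1$. The minimizer is $\mathbf Eu/d_k$, where $u$ attains (1). Thus reversing the basis and inverting $E$ inverts the pivots.
- **(P4)** Adjoining to the predecessors a subspace $\mathcal S\otimes\mathbb C^n$ that is orthogonal to $v_1,\dots,v_k$ does not change $d_k$.

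Let $\psi(x)=x-1-\log x\ge0$. Since $\prod_kd_k=g^{nN}$, the arithmetic MSE $\bar e^2=\sum_kd_k/(nN)$ satisfies
$$\bar e^2-g=\frac{g}{nN}\sum_k\psi(d_k/g). \tag{2}$$
The rotation in [1] makes every term vanish for one given $E$.

### B. Paraunitary precoders

Let $\Gamma(z)$ be a rational $n\times n$ matrix that is unitary on $|z|=1$. By the spectral factorization theorem [14], there is a unique rational $T$ such that
$$\Gamma^HE\Gamma=T^HT\quad\text{on }|z|=1, \tag{3}$$
the functions $T^{\pm1}$ have no poles in the closed unit disc, and $T(0)$ is upper triangular with positive diagonal. If $\Gamma$ involves only powers $z^i$ with $|i|\le w$, then $T$ is a polynomial of degree at most $2w$.

Define $x_j(\Gamma,E)=T_{jj}(0)^2$. Since $\det T$ is constant, $\prod_jx_j=\det E$. Conversely, suppose that a rational solution of (3) has no poles in the closed disc, is upper triangular with positive diagonal at $0$, and satisfies $\det T(0)^2=\det E$. Then its determinant is constant by the maximum principle, so it is the spectral factor.

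Let $Z$ be a unitary operator that is strictly upper triangular in an ordered basis $(e_t)$. The basic example is the delay $Z_0e_t=e_{t-1}$. Order the columns $\Gamma(Z)(e_t\otimes\varepsilon_j)$ first by $t$ and then by $j$. Their Gram matrix with respect to $\mathbf E$ is $T(Z)^HT(Z)$, and $T(Z)^{\pm1}$ are upper triangular. Hence column $(t,j)$ has pivot $x_j$, and the minimizer in (1) is
$$u=\sqrt{x_j}\;\Gamma(Z)T(Z)^{-1}(e_t\otimes\varepsilon_j). \tag{4}$$

## III. Minimum MSE Transceivers for Several Channels

In this section and the next we proceed in two stages. We first find what every design must lose, and then construct a design.

### A. Lower bounds on the overhead

Take $E_i=\operatorname{diag}(s_i^n,1,\dots,1)$, with $K$ distinct positive numbers $s_i\ne1$. For $E=\operatorname{diag}(y,1,\dots,1)$, the $k$th leading minor of $V^H\mathbf EV$ has the form
$$D_k(y)=\prod_{j=1}^k\bigl(1+(y-1)m_j\bigr),\qquad 0\le m_j\le1 .$$
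The polynomial $D_k(s^n)-sD_{k-1}(s^n)$ is nonzero and has at most $2k+1$ terms. By Descartes' rule it has at most $2k$ positive roots, one of which is $s=1$. So $d_k(E_i)=g(E_i)$ for all $i$ forces $2k\ge K+1$. The first $\lfloor K/2\rfloor$ streams therefore cannot be equalized, and by (P3) neither can the last $\lfloor K/2\rfloor$. If $nN\ge K$, at least $K-1$ streams are lost.

Linear growth is also necessary under a weaker requirement. Suppose that we transmit only $m=nN-L$ streams, using orthonormal columns $V$, and ask only that each MSE be at most $g$. In this case the MSEs are the reciprocals of the pivots of $V^H\mathbf E^{-1}V$, taken in the reverse order.

Let $K\ge3$ and $E_i^{-1}=\operatorname{diag}(e^{n\xi_i},1,\dots,1)$, where the $\xi_i$ consist of $\pm1$ and $K-2$ distinct points of $[-\frac12,\frac12]$. Suppose that a fixed $L$ works for arbitrarily large $N$. Put $\Phi_k(\xi)=e^{-k\xi}D_k(e^{n\xi})$, where $D_k$ now refers to that reverse order.

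The requirement says that $\Phi_k(\xi_i)$ is nondecreasing in $k$. Completing $V$ to a unitary matrix and using (P1) gives $\Phi_m(\xi_i)\le e^{nL}$. Each $\Phi_k$ is a nonnegative combination of exponentials, so $|\Phi_k|\le e^{nL}$ on the strip $|\operatorname{Re}\xi|\le1$. By telescoping, there is a $k$ for which $h=\Phi_k-\Phi_{k-1}$ satisfies $\sum_i|h(\xi_i)|\le Ke^{nL}/m$. On the other hand, $|h(2\pi\mathrm i/n)|=2\sin(\pi/n)$.

As $N\to\infty$, Montel's theorem gives a limit $h$ that is bounded by $2e^{nL}$, has $K-2$ zeros in $[-\frac12,\frac12]$, and has the same modulus at $2\pi\mathrm i/n$. Dividing by the Blaschke factors of the strip at these zeros gives
$$\sin(\pi/n)\le e^{nL}\rho^{K-2}$$
for an absolute constant $\rho<1$. Hence $L\ge cK-C$.

### B. Design of the rotation

We call $\Gamma$ *inner* if it has no poles in the disc. Its *degree* is then the number of zeros of $\det\Gamma$ in the disc. The first lemma identifies the degree as the overhead.

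**Lemma 1.** Let $\Gamma$ be inner of degree $\ell<N$. There is a unitary $V$ of order $nN$ in which $n(N-\ell)$ consecutive pivots are $x_1(\Gamma,E),\dots,x_n(\Gamma,E)$, repeated periodically, for every $E$.

*Proof.* Let $\mathcal H$ be the scalar Hardy space and put $\mathcal H_n=\mathcal H\otimes\mathbb C^n$. Put $m=N-\ell$ and $\phi=z^m\det\Gamma$. Then
$$\phi\mathcal H_n\subset z^m\Gamma\mathcal H_n\subset\Gamma\mathcal H_n\subset\mathcal H_n,$$
and $\mathcal H\ominus\phi\mathcal H$ has dimension $N$. Form an orthonormal basis of $(\mathcal H\ominus\phi\mathcal H)\otimes\mathbb C^n$ in three parts. Take first a basis of $z^m\Gamma\mathcal H_n\ominus\phi\mathcal H_n$. Take next the vectors $z^k\Gamma\varepsilon_j$, for $k=m-1,\dots,0$ and $j=1,\dots,n$. Finish with a basis of $\mathcal H_n\ominus\Gamma\mathcal H_n$. By (P4) we may adjoin $\phi\mathcal H_n$ to the predecessors. The middle vectors then have the pivots found in Section II-B. ∎

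The next lemma allows a second precoder to treat the outputs of the first as independent scalar channels.

**Lemma 2.** For inner $\Gamma$ and $\Delta$, there is an inner $\Gamma'$ of degree
$$(1+\deg\Delta)\Bigl(n\deg\Gamma+\tbinom n2\Bigr)+\deg\Delta$$
such that $x(\Gamma',E)=x\bigl(\Delta,\operatorname{diag}x(\Gamma,E)\bigr)$ for every $E$.

*Proof.* Put $\Lambda(\zeta)=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$, $\theta=z\det\Delta$ and $\Gamma'=\Gamma(\theta^n)\Lambda(\theta)\Delta$. Taking determinants gives the degree.

Let $X=\operatorname{diag}x(\Gamma,E)$. The matrix $\Lambda(\zeta)^{-1}T(\zeta^n)\Lambda(\zeta)$ has entries $\zeta^{k-j}T_{jk}(\zeta^n)$. It therefore equals $X^{1/2}(I+\zeta Y(\zeta))$ with $Y$ analytic. Moreover,
$$(I+\theta Y(\theta))\Delta=\Delta\bigl(I+z\operatorname{adj}(\Delta)Y(\theta)\Delta\bigr).$$
If $T_\Delta$ is the spectral factor for $(\Delta,X)$, it follows that $T_\Delta\bigl(I+z\operatorname{adj}(\Delta)Y(\theta)\Delta\bigr)$ is the spectral factor for $(\Gamma',E)$. The two factors agree at $0$. ∎

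The saving over [6] comes from the following lemma, which treats all $K$ channels at once. It is proved in Appendix A.

**Lemma 3.** Let $1\le p<q$, and let $X_i=\operatorname{diag}(\alpha_iI_p,\beta_iI_{q-p})$, $1\le i\le K$, be positive definite. There is a $q\times q$ inner $\Delta$ of degree at most $\lfloor(K+1)(q-1)/q\rfloor\le K$ such that $x_j(\Delta,X_i)=\alpha_i^{p/q}\beta_i^{1-p/q}$ for all $i$ and $j$. □

We can now equalize $K$ diagonal matrices of any order $\nu\le n$ by recursion. Split the coordinates into two nearly equal groups, equalize each group, and take the direct sum of the two precoders. Each channel then has at most two distinct pivots, arranged as in Lemma 3. Lemmas 2 and 3 make them equal.

If the two parts have degrees $\delta_1$ and $\delta_2$, the result has degree
$$\delta\le(K+1)\Bigl(n(\delta_1+\delta_2)+\tbinom n2+1\Bigr)-1 .$$
The degree is $0$ for $\nu=1$, so induction gives $\delta+\frac n2\le\frac n2\bigl(2n(K+1)\bigr)^{\lceil\log_2\nu\rceil}$. For $n=2$, Lemma 3 applies directly and gives $\delta\le(K+1)/2$.

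For arbitrary $E_i$, let $\Delta$ be this precoder for the diagonal matrices $\operatorname{diag}x(I,E_i)$, and apply Lemma 2 with $\Gamma=I$. The resulting degree is $\ell=(\delta+1)\binom n2+\delta$. Together with Lemma 1 and Section III-A, this proves the following proposition.

**Proposition 1.** For any positive definite $n\times n$ matrices $E_1,\dots,E_K$, there is an integer
$$\ell\le\tfrac14n^3\bigl(2n(K+1)\bigr)^{\lceil\log_2n\rceil},\qquad\text{with }\ell\le K+2\text{ if }n=2,$$
that has the following property. For every $N>\ell$, there are a unitary $V$ and a set of $n(N-\ell)$ consecutive indices $k$ on which
$$d_k(E_i)=g(E_i),\qquad i=1,\dots,K .$$
Conversely, for every $n$ there are $K$ channels for which this property requires $n\ell\ge K-1$. There are also $K$ channels for which $cK-C$ streams must be omitted, for all large $N$, merely to keep every remaining MSE at most $g(E_i)$. □

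Switching off the $n\ell$ exceptional streams cannot increase the MSE of the others. To compare with [6], take $E_i=A_i^HA_i$. The pivots are then the squared diagonal entries in the QR decomposition of $(I\otimes A_i)V$. Keeping the equalized columns gives the joint triangularization of [6, Theorem 1], with $\ell$ in place of $n^{K-1}-1$.

## IV. Minimum MSE Transceivers for an Unknown Channel

### A. Lower bound on the MSE

Fix $V$ and the eigenvalues of $E$. The average of $UEU^H$ over the unitary group is $aI$, so some channel with these eigenvalues has $d_1\ge a$. For $x\ge1$, the function $\psi$ is increasing and $\psi(x)\ge(x-1)^2/(2x)$. On that channel, (2) gives
$$\bar e^2-g\ge\frac{(a-g)^2}{2naN}. \tag{5}$$

### B. Design of the rotation

To match (5), the sum in (2) must stay bounded as $N$ grows. Lemma 1 does not achieve this, since more accurate precoders have more exceptional streams. We will instead increase the memory of the precoder gradually from both ends of the transmission.

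For a positive vector $x$ and a unitary $U$, let $\varphi_U(x)$ be the vector of pivots of $U^H\operatorname{diag}(x)U$. The following lemma is proved in Appendix B.

**Lemma 4.** There are unitary matrices $U_1,U_2,\dots$, depending only on $n$, with the following property. Put $x^{(0)}=x(I,E)$ and $x^{(r)}=\varphi_{U_r}(x^{(r-1)})$. If $r\ge C$ and $\log\kappa\le r^2$, then $|\log(x_j^{(r)}/g)|\le e^{-r^2}\log\kappa$ for all $j$. □

Let $\mathcal G_w$ be the set of paraunitary matrices $\sum_{|i|\le w}\Gamma_{[i]}z^i$ with constant determinant. A *transition* of length $L$ from $\Gamma$ to $\Gamma'$ is a unitary operator on $\ell^2(\mathbb Z)\otimes\mathbb C^n$ whose columns $(t,j)$ agree with those of $\Gamma(Z_0)$ for $t\le0$, and with those of $\Gamma'(Z_0)$ for $t>L$. By its pivots we mean those with $1\le t\le L$.

The columns of a transition with $t\le L$ span the same space as those of $\Gamma'(Z_0)$. Hence transitions can be shifted and concatenated without changing their pivots. A concatenation from $I$ to $I$ of total length $N$ is a unitary $V$ of order $nN$. The transitions that we need are constructed in Appendix C. They do not depend on $E$.

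**Lemma 5.** Let $\Gamma\in\mathcal G_w$ with $w\ge1$, and write $x_j=x_j(\Gamma,E)$.

(a) For every integer $L\ge w$, there are transitions of length $6L$ from $\Gamma(z)$ to $\Gamma(z^2)$ and back. Their pivots are $x_je^{\eta_{tj}}$, where
$$\max|\eta_{tj}|\le Cw^4\kappa^4L^{-1/3}\log\kappa,\qquad \sum|\eta_{tj}|\le2nw\log\kappa .$$

(b) Let $\mu\ge2n$ be an integer, let $U$ be unitary, and put $\Gamma'(z)=\Gamma(z^\mu)\operatorname{diag}(z^{2j-n-1})_{j=1}^n\,U$. Then $x(\Gamma',E)=\varphi_U(x)$. There are transitions of length $n-1$ from $\Gamma(z^\mu)$ to $\Gamma'$ and back, each of whose pivots is one of the $x_j$. □

Let $\mu$ be the smallest power of two that is at least $2n$. Put $\Gamma_0=I$, and obtain $\Gamma_{r+1}$ from $\Gamma_r$ by part (b) with $U=U_{r+1}$. Then $\Gamma_r\in\mathcal G_{(2\mu)^r}$ and $x(\Gamma_r,E)=x^{(r)}$. Set
$$w=w_r=(2\mu)^{r+1},\qquad L=L_r=w^b,\qquad b=48n+21 .$$
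*Stage $r$* leads from $\Gamma_r$ to $\Gamma_{r+1}$ by $\log_2\mu$ transitions of type (a), followed by one of type (b). Its length is $O(L_r)$.

Given $N$, choose $R\ge0$ as large as possible so that stages $0,\dots,R-1$ and their counterparts in the opposite direction fit into $N$ blocks. Place the former at the beginning and the latter at the end. Fill the gap with columns of $\Gamma_R(Z_0)$. The gap has length $O(L_R)$, and we count it as stage $R$, with $\eta=0$. This defines a rotation $\tilde V_N$.

Normalize so that $g=1$. We claim that
$$\sum_{k\in\text{stage }r}\psi(d_k)\le C(a-1)/w_r . \tag{6}$$
For bounded $r$, this follows from $\psi(d_k)\le\sum_j\psi(\lambda_j)=n(a-1)$. We may therefore assume that $r$ is large. Put $\kappa_1=w^{4n}$ and $\kappa_2=L^{2n}$, so that $\log\kappa_1\le\log\kappa_2=O(r)$. Each pivot of the stage has the form $xe^\eta$, where $x$ is an entry of $x^{(r)}$.

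*Case 1: $\kappa\le\kappa_1$.* Lemma 5 gives $\max|\eta|\le Cw^{-3}\log\kappa$. Combined with Lemma 4, this shows that $|\log d_k|\le1$ and
$$\sum\psi(d_k)\le CLe^{-2r^2}\log^2\kappa+C\max|\eta|\sum|\eta|\le Cw^{-2}\log^2\kappa .$$
It remains to note that $\log^2\kappa\le C(a-1)$. For $a\le2$ this follows from $n(a-1)=\sum_j\psi(\lambda_j)$, and for $a>2$ from $\kappa\le(na)^n$.

*Case 2: $\kappa>\kappa_1$.* Here $na\ge\lambda_{\max}\ge\kappa^{1/n}\ge w^4$. Hence $a\le2(a-1)$, and $\log\kappa\le n\log\lambda_{\max}\le Caw^{-2}$. The terms $\log x$ cancel in every block, apart from the $O(1)$ pivots of type (b). Therefore
$$\Bigl|\sum\log d_k\Bigr|\le Cw\log\kappa\le Ca/w .$$
It remains to bound $\sum(d_k-1)$ from above.

For $i=1,2$, obtain $E^{(i)}$ from $E$ by raising every eigenvalue below $\lambda_{\max}/\kappa_i$ to that value. Then $E\le E^{(2)}\le E^{(1)}$ and $g(E^{(1)})\le\lambda_{\max}w^{-4}$. By (P1) and Case 1,
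$$d_k(E)\le d_k(E^{(2)})\le d_k(E^{(1)})\le Caw^{-4}.$$
Write $d_k(E^{(2)})=xe^\eta$, where $x$ and $\eta$ now refer to $E^{(2)}$. Since $xe^\eta-x\le xe^\eta|\eta|$,
$$\sum\bigl(d_k(E)-1\bigr)\le Caw^{-4}\cdot w\log\kappa_2+\sum(x-1).$$
If $\kappa\le\kappa_2$, then $E^{(2)}=E$, and Lemma 4 bounds the last sum by $CLr^2e^{-r^2}$. Otherwise Lemma 4 gives $x\le Cg(E^{(2)})\le CaL^{-2}$, and the last sum is at most $Ca/L$. In either case the total is at most $Ca/w$, which proves (6).

Summing (6) over $r$ and undoing the normalization, we find that $\tilde V_N$ satisfies
$$\sum_k(d_k-g)\le C(a-g)\qquad\text{for all }N\text{ and }E. \tag{7}$$

### C. Nearly white channels

The bound (7) matches (5) unless $E$ is close to a multiple of $I$. One further mixing step closes this gap. Normalize so that $a=1$, and write $E=I+sA$, where $\operatorname{tr}A=0$ and $\|A\|=1$.

For the rotation $\tilde V_{N'}$, put $h_k(s)=d_k(I+sA)-g(I+sA)$. This function is analytic and uniformly bounded for complex $|s|\le\frac34$. Its derivatives of each fixed order are therefore uniformly bounded on $[-\frac12,\frac12]$. On that interval, (6) gives $\sum h_k(s)^2\le C/w_r$, where the sum runs over stage $r$.

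We use the Sobolev interpolation inequality [15]
$$\|h\|_{C^2}\le C_m\|h\|_{L^2}^{1-3/m}\|h\|_{W^{m,2}}^{3/m},$$
with $m=6(b+1)$. Stage $r$ has $O(w_r^b)$ pivots, so Hölder's inequality bounds its contribution to $\sum\|h_k\|_{C^2}^2$ by $Cw_r^{-1/2}$. Thus
$$\sum_k\|h_k\|_{C^2}^2\le C,\qquad\text{uniformly in }N'\text{ and }A. \tag{8}$$

Let $P_1,\dots,P_{n^2}$ be the unitary shift-and-modulation matrices, which satisfy $\sum_lP_l^HAP_l=0$. Use the rotations $(I\otimes P_l)\tilde V_{N'}$ on $n^2$ disjoint sets of $N'$ blocks. Collect their $k$th columns into a group, detect the groups in order of $k$, and rotate each group by the DFT of order $n^2$.

Before this last rotation, the Schur complement on group $k$ is diagonal, with entries $g+h_{kl}(s)$. Put $\beta_k=\max_l\|h_{kl}\|_{C^2}$, so that $\sum_k\beta_k^2\le C$ by (8). We have $h_{kl}(0)=0$ and
$$\sum_lh_{kl}'(0)=\sum_lv_k^H(I\otimes P_l^HAP_l)v_k=0 .$$
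After the rotation, the diagonal entries are therefore $g+O(\beta_ks^2)$, and the other entries are $O(\beta_k|s|)$. So the new pivots are $g+O(\beta_ks^2)$, and their total contribution to the sum in (2) is $O(s^4)$ for $|s|\le\frac12$. For any $E$, the rotation does not increase the sum of the pivots, by (P1).

Finally, write $N=n^2N'+N''$, with $N'\ge0$ and $n\le N''<n+n^2$. On the remaining $N''$ blocks use the orthonormal basis
$$n^{-1/2}\sum_{j=1}^ne^{2\pi\mathrm ijl/n}\,e_{(j+t)\bmod N''}\otimes\varepsilon_j,\qquad 0\le l<n,\quad 0\le t<N''.$$
Each of these vectors has $v^H\mathbf Ev=a$. Their pivots are thus at most $a$, and equal $g+O(s^2)$ for $|s|\le\frac12$.

The resulting rotation $V_N$ still satisfies (7), and for $|s|\le\frac12$ it satisfies $\sum_k(d_k-g)\le Cs^4$. In that range $a-g\ge cs^2$, and outside it $a-g\ge ca$. We summarize the conclusion as follows.

**Proposition 2.** For every $N\ge n$, there is a unitary $V_N$, depending only on $n$ and $N$, such that every positive definite $E$ satisfies
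$$g\le\bar e^2\le g+\frac{C_n}{N}\,\frac{(a-g)^2}{a}.$$
Conversely, for every unitary $V$ and every choice of eigenvalues, some $E$ with those eigenvalues satisfies
$$\bar e^2\ge g+\frac1{2nN}\,\frac{(a-g)^2}{a}.\qquad\square$$

## V. Performance Analysis

Proposition 2 holds for every $F_0$, so it reduces robust design to the choice of a transmit covariance. Consider a set of channels with $n$ inputs. Let $g^\star$ be the infimum of the worst-case geometric MSE over square matrices $F_0$ of power at most $p_0$.

No square precoder over $N$ blocks with power at most $Np_0$ has worst-case MSE below $g^\star$. Indeed, by Fischer's inequality and the concavity of $\log\det$, the geometric MSE does not increase when the transmit covariance is replaced by $I_N\otimes\bar Q$, where $\bar Q$ is the average of its diagonal blocks. In the MMSE case we have $a\le1$, and hence the precoder $(I_N\otimes F_0)V_N$ with an optimal $F_0$ comes within $C_n/N$ of $g^\star$. The size of the set plays no role.

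In the ZF case with $n$ inputs, $F_0=\sqrt{p_0/n}\,I$ is optimal for every channel [1]. The minimum MSE of [1] is then approached at rate $1/N$ with no channel knowledge at the transmitter.

Nonunitary precoding cannot improve this rate. Take $p_0=n$, and for a square precoder $F$ write the QR decomposition $F^{-H}=VS$. The stream MSEs are $S_{kk}^2d_k$, and the power constraint implies $\sum_kS_{kk}^{-2}\le nN$. By the Cauchy–Schwarz inequality, the MSE is at least $\bigl(\sum_k\sqrt{d_k}/(nN)\bigr)^2$. On a channel with $d_1\ge a$, this is at least $g\bigl(1+\psi(\sqrt{a/g})/(nN)\bigr)^2$.

## VI. Conclusion

The geometric MSE bound of [1] can be approached by a rotation that does not depend on the channel, and we have found the order of the loss for every block size and every eigenvalue profile. The constant $C_n$ given by the proof is large, and we have not tried to optimize it. For exact equalization of $K$ channels, the overhead has been reduced from exponential to polynomial in $K$, and its order is $K$ when $n=2$. For $n\ge3$, we have not closed the gap between the linear lower bound and the upper bound $O_n(K^{\lceil\log_2n\rceil})$.

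## Appendix A: Proof of Lemma 3

*Interpolation.* Put $y_0=1$ and $y_i=\beta_i/\alpha_i$. Start from $f_r(y)=y^{\lfloor r/q\rfloor}$ for $r\ge0$. For each $i=0,\dots,K$ in turn, put $\sigma=y_i^{1/q}$ and make the replacement
$$f_r\leftarrow\sum_{j=0}^{q-1}\sigma^{-j}f_{r+j}.$$
The identity $f_{r+q}=yf_r$ is preserved, and the coefficients remain nonnegative. At the end, $\deg f_r\le\lfloor(r+(K+1)(q-1))/q\rfloor$.

The sequence $s^{-r}f_r(s^q)$ has period $q$ in $r$, and the replacement acts on it by circular averaging with the unnormalized weights $(s/\sigma)^j$. At $s=\sigma$ the sequence becomes constant, and later replacements keep it constant. Hence
$$f_{r+p}(y_i)=y_i^{p/q}f_r(y_i),\qquad i=0,\dots,K. \tag{9}$$

*Interlacing.* Fix $y$ with $\operatorname{Im}y>0$. We claim that the numbers $f_r(y)$ are nonzero and have nondecreasing arguments $\vartheta_r$ with $\vartheta_{r+q}=\vartheta_r+\arg y$. This is true initially.

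For the inductive step, put $h=\sum_{j=1}^{q-1}\sigma^{-j}f_{r+j}$. The new $f_r$ is $f_r+h$, and the new $f_{r+1}$ is $\sigma(h+\sigma^{-q}f_{r+q})$. All the terms lie in the sector $[\vartheta_r,\vartheta_{r+q}]$, whose angle is less than $\pi$. Both sums are therefore nonzero, and $\arg h$ lies between their arguments in the required order. This proves the claim.

Let $m=\lfloor(K+1)(q-1)/q\rfloor$, and define
$$P_k(t)=t^{m+k}f_{kp}(1-1/t)/f_0(1),\qquad k=0,\dots,q .$$
By (9) at $y_0$, this is a real monic polynomial of degree $m+k$. For $\operatorname{Im}t>0$, the claim shows that $P_k(t)\ne0$ and that
$$\arg t\le\arg\bigl(P_k(t)/P_{k-1}(t)\bigr)\le\arg(t-1).$$
So the $P_k$ have real roots, and each ratio $P_k/P_{k-1}$ maps the upper half-plane to itself. Consecutive polynomials therefore interlace weakly. The roots of $P_0$ lie in $[0,1]$, and $P_q=(t-1)^pt^{q-p}P_0$.

The converse of Cauchy's interlacing theorem [16, Section 4.3] states that a Hermitian matrix can be bordered by one row and column to obtain any prescribed interlacing spectrum. It gives a Hermitian $M$ of order $m+q$ whose trailing principal submatrix $M_k$ of order $m+k$ has characteristic polynomial $P_k$, for each $k$. Comparing spectra, we obtain
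$$M=W^H(\Pi\oplus M_0)W,\qquad \Pi=\operatorname{diag}(I_p,0_{q-p}),$$
for some unitary $W$.

*Realization.* Fix $i$ and omit it from the notation. Put $\mathcal L(M)=\alpha^{-1}M+\beta^{-1}(I-M)$ and $\Sigma=\mathcal L(M_0)^{-1}$. Then $W^H(X\oplus\Sigma)W=\mathcal L(M)^{-1}$. Eliminating the first $q$ coordinates of this matrix leaves the Schur complement $\Sigma$. Since $\det\mathcal L(M_k)=\beta^{-m-k}f_{kp}(y)/f_0(1)$, equation (9) shows that each of the first $q$ pivots equals
$$\frac{\det\mathcal L(M_{k-1})}{\det\mathcal L(M_k)}=\beta y^{-p/q}=\alpha^{p/q}\beta^{1-p/q}.$$
Thus
$$W^H(X\oplus\Sigma)W=S^HS+(0\oplus\Sigma), \tag{10}$$
where $S$ is upper trapezoidal with $q$ rows, and its squared diagonal entries are these pivots.

Partition $W$ into blocks $W_{jk}$, with $W_{11}$ of order $q$, and define
$$Y=z(I-zW_{22})^{-1}W_{21},\qquad \Delta=W_{11}+W_{12}Y,\qquad T=S\binom IY .$$
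Then $W\binom IY=\binom\Delta{Y/z}$. On the unit circle, unitarity of $W$ gives $\Delta^H\Delta=I$, and (10) gives $\Delta^HX\Delta=T^HT$. The rational functions $\Delta$ and $T$ are analytic in the open disc and bounded on the circle, so they have no poles in the closed disc. The matrix $T(0)$ is the leading square block of $S$, and $\det T(0)^2=\det X$. Hence $T$ is the spectral factor.

Finally, $\Delta$ does not depend on $i$. Its determinant is a ratio of polynomials of degree at most $m$, because $\Delta$ is a Schur complement in $\left(\begin{smallmatrix}W_{11}&W_{12}\\ zW_{21}&zW_{22}-I\end{smallmatrix}\right)$. ∎

## Appendix B: Proof of Lemma 4

Let $\|x\|_*$ be the Euclidean norm of $\log x$ after its mean has been subtracted. By (P2), no map $\varphi_U$ increases $\|x\|_*$. We show that, for each $B\ge2$, a fixed list of $O(\log B)$ rotations reduces $\|x\|_*$ by a factor of at least $e^{B}$ whenever $\|x\|_*\le B$.

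Suppose first that $\|x\|_*\le\beta$, where $\gamma=\beta/(8\sqrt n)\ge2\log n$. If $\|x\|_*\ge\beta/2$, then $\log(\max x/\min x)\ge4\gamma$. Apply the DFT. The new first entry is the arithmetic mean of $x$, and the new last entry is its harmonic mean. Their logarithms differ by some $\omega\ge4\gamma-2\log n\ge3\gamma$.

Next apply the Givens rotation that replaces the first entry by $e^{-\gamma}x_1+(1-e^{-\gamma})x_n$. This transfers an amount $\tau\in[\gamma/2,\gamma]$ from the first logarithm to the last. It lowers $\|x\|_*^2$ by $2\tau(\omega-\tau)\ge2\gamma^2$. Whether or not $\|x\|_*\ge\beta/2$, these two rotations leave
$$\|x\|_*^2\le\Bigl(1-\frac1{32n}\Bigr)\beta^2 .$$
Hence $O(\log B)$ rotations bring us to $\|x\|_*\le C$.

From this point we use only the DFT. All its pivots are at most the arithmetic mean of $x$. For nonconstant $x$ they are therefore not a permutation of $x$, and (P2) shows that $\|x\|_*$ strictly decreases. By compactness, $O(1)$ steps reach any fixed neighbourhood of the constant vectors. There the rotated matrix, scaled to unit diagonal, has off-diagonal entries $O(\|x\|_*)$, so each step reduces the norm to $O(\|x\|_*^2)$. A further $O(\log B)$ steps gain the factor $e^{B}$.

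Concatenate the lists for $B=2,4,8,\dots$. For large $r$, the first $r$ rotations contain a complete list with $B\ge2^{c\sqrt r}$. Since $\|x^{(0)}\|_*\le\sqrt n\log\kappa$, the lemma follows. ∎

## Appendix C: Proof of Lemma 5

We construct the forward transitions first.

*Construction for (a).* The idea is to replace the delay by an operator into which a second delay line leaks slowly. Adjoin to $\ell^2(\mathbb Z)$ orthonormal vectors $f_t$, $t\le0$, ordered before all the $e_t$. Put $Zf_t=f_{t-1}$ for $t\le0$, and $Ze_t=e_{t-1}$ for $t\le w$. Starting from $c_w=f_0$, define for $t\ge w$
$$Ze_{t+1}=\rho_te_t+\sigma_tc_t,\qquad c_{t+1}=\sigma_te_t-\rho_tc_t .$$
Here $\rho_t=\sqrt{1-\sigma_t^2}$, with $\sigma_t=\sigma=L^{-1/3}$ for $t<w+L$ and $\sigma_t=1$ afterwards. The operator $Z$ is unitary and strictly upper triangular, and $Ze_t=e_{t-2}$ for $t\ge w+L+2$.

For $i>0$, put $f_i=Z^{-i}f_0$. This vector is supported on the times $w<t<w+L+2i$. The vectors $f_i$, $i\in\mathbb Z$, are orthonormal, and they are orthogonal to every $Z^ke_0$.

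Let $\mathcal F_i$ be the closed span of $f_t\otimes\mathbb C^n$ over $t\le i$. Put $\mathcal W=\mathcal F_w\ominus\mathcal F_{-w}$ and $\mathcal P=\Gamma(Z)\mathcal F_0$. Then $\mathcal F_{-w}\subset\mathcal P\subset\mathcal F_w$. Since $z^w\Gamma$ is inner of degree $nw$, the space $\mathcal P$ has codimension $nw$ in $\mathcal F_w$, as does $\mathcal F_0$. Choose a unitary $J$ that is the identity on $\mathcal W^\perp$ and maps $\mathcal P$ onto $\mathcal F_0$.

The vectors $J\Gamma(Z)(e_t\otimes\varepsilon_j)$ form an orthonormal basis of $\mathcal F_0^\perp=\ell^2(\mathbb Z)\otimes\mathbb C^n$. They agree with the columns of $\Gamma(Z_0)$ for $t\le0$, and with those of $\Gamma(Z_0^2)$ for $t>6L$. This is the required transition.

By (P4), its pivots $\tilde d$ are those of the columns of $\Gamma(Z)$ with respect to $\tilde{\mathbf E}=J^H\mathbf EJ$. With respect to $\mathbf E$, the same columns have pivots $x_j$. The subspace $\mathcal W$ reduces both operators. They agree on $\mathcal W^\perp$, and on $\mathcal W$ their spectra lie in $[\lambda_{\min},\lambda_{\max}]$.

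*The sum bound.* Define $\mathbf E^+$ and $\mathbf E^-$ by replacing the restriction to $\mathcal W$ with $\lambda_{\max}I$ and $\lambda_{\min}I$, respectively. By (P1), $|\eta|\le\log(d^+/d^-)$, where $d^\pm$ are the corresponding pivots. We may delete the times $t\le-w$ from both delay lines, since these reduce all the operators and lie in the span of the predecessors. The problem is then finite-dimensional.

We have $\mathbf E^-\le\mathbf E^+\le\kappa\mathbf E^-$, and the difference $\mathbf E^+-\mathbf E^-$ has rank at most $2nw$. The ratio of their determinants on any subspace therefore lies in $[1,\kappa^{2nw}]$. By (P2), $\sum|\eta|\le2nw\log\kappa$.

*The maximum bound.* Let $u$ be the minimizer (4). On the circle, $\Gamma T^{-1}=E^{-1}\Gamma T^H$, so
$$u=\sum_{|i|\le3w}Z^ie_t\otimes u_i .$$
The vectors $Z^ie_t$ are orthonormal, and hence $\sum\|u_i\|^2=\|u\|^2\le\kappa$. Let $\epsilon$ be the maximum of $|e_t^Hf_i|$ over all $t$ and $1\le i\le4w$. By the Cauchy–Schwarz inequality, the projection of $u$ onto $\mathcal W$ has squared norm at most $14w^2\kappa\epsilon^2$.

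Using $u$ as a trial vector in (1) gives $\tilde d/x_j\le1+14(\kappa-1)w^2\kappa\epsilon^2$. Using $\mathbf Eu/x_j$ as a trial vector in (P3) gives $x_j/\tilde d\le1+14(\kappa-1)w^2\kappa^3\epsilon^2$. Therefore
$$|\eta|\le14w^2\kappa^4\epsilon^2\log\kappa. \tag{11}$$

To estimate $\epsilon$, put $\rho=\sqrt{1-\sigma^2}$. If $\sigma_t$ remained equal to $\sigma$ forever, the coordinates of $f_i$ at times $w+1,w+2,\dots$ would be the Taylor coefficients of
$$h(\zeta)=\frac{\sigma}{1+\rho\zeta}\left(\frac{\zeta(\rho+\zeta)}{1+\rho\zeta}\right)^{i-1}.$$
On the unit circle,
$$\|h\|_2=1,\qquad \|h\|_1=O\bigl(\sigma\log(2/\sigma)\bigr)=O(\sigma^{1/2}),\qquad \|h'\|_2=O(i\sigma^{-2}).$$
The first $L$ coordinates of the actual $f_i$ agree with those of $h$, so each is $O(\sigma^{1/2})$. Both vectors have unit norm, so their remaining parts have equal norms, which are at most $\|h'\|_2/L$. Thus $\epsilon=O(wL^{-1/6})$, and (11) gives the stated bound.

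*Construction for (b).* Give column $(s,j)$ of $\Gamma(Z_0^\mu)$ the new time $s+2j-n-1$. An off-diagonal entry of $T(Z_0^\mu)^{\pm1}$ in row $(s,j)$ and column $(s',j')$ can be nonzero only if $s'=s$ and $j'>j$, or if $s'\ge s+\mu$. In both cases the new time of the column exceeds that of the row.

List the columns with $s\le0$ first, in their old order, and then list the others by new time. The matrices $T(Z_0^\mu)^{\pm1}$ remain upper triangular, so every column keeps its pivot. Exactly $n(n-1)$ columns with $s\ge1$ have new time less than $n$. Each later time has a complete group of $n$ columns, on which the Schur complement is $\operatorname{diag}(x)$. Rotating each of these groups by $U$ gives the columns of $\Gamma'(Z_0)$, with pivots $\varphi_U(x)$.

*The opposite direction.* Let $Q$ be the permutation matrix that reverses $1,\dots,n$, and put $\Gamma^\sharp(z)=\Gamma(1/z)Q$. Reflecting time and reversing the order of the columns turns a transition from $\Gamma^\sharp$ to $\Gamma'^\sharp$ into one from $\Gamma'$ to $\Gamma$. By (P3), the pivots for $E$ are the reciprocals of the original pivots for $E^{-1}$, which has the same condition number. Likewise, $x_j(\Gamma,E)=1/x_{n+1-j}(\Gamma^\sharp,E^{-1})$. The operation $\sharp$ commutes with $z\mapsto z^2$, and it preserves the form of $\Gamma'$ in (b), with $QUQ$ in place of $U$. The forward constructions for $\Gamma^\sharp$ therefore give the remaining transitions, with the same bounds. ∎
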